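# Circular models of observation entail either quantum dynamics or large negative probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why probabilities should evolve by the von Neumann equation is still debated. Realpe-Gómez modelled an experiment on $n$ configurations as a circular process whose state is a real $n\times n$ matrix. He obtained the von Neumann equation by postulating a particular coupling between two "sub-observers". Here we derive that coupling. We consider all linear laws that keep four properties of the circular process: normalization, isolation of unconnected configurations, symmetry under an exchange of roles, and sensitivity to potentials. For $n\ge3$, any such law with bounded predictions needs at least $n^2$ state parameters. If it has exactly $n^2$, there are two possibilities. Either it is the postulated coupling up to calibration constants, and hence quantum, or the infimum of its predicted "probabilities" is at most $-1+2/n$. This threshold is sharp. So even the positivity of probabilities need not be assumed: any lower bound above $-1/3$ already forces complex amplitudes, the Born rule and unitary dynamics.

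> *…somehow or other it appears as if the probabilities would have to go negative.*
> R. P. Feynman

## I. Introduction

An experimenter acts on a system and is acted on in return. Realpe-Gómez [1] modelled this loop as a classical stochastic process on a cycle. Seen from outside, the process obeys the von Neumann equation in imaginary time, as in Euclidean quantum mechanics [2]. To describe it from the experimenter's own, intrinsic perspective, he introduced a *self-referential coupling* (SRC) between two copies of the process. The coupled equations are the von Neumann equation in real time.

The SRC is a postulate. The two copies swap their increments, one sign is reversed, and the antisymmetric part of the dynamics is exempted from the swap. Each step is motivated by an analogy. A later treatment [3] develops the analogies, but presents the coupling as a set of conjectures and warns that it is not a rigorous derivation. So the model is known to admit a quantum law, and it has remained open whether it admits others.

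Operational reconstructions of quantum theory do not settle this. They rely on postulates about composite systems [4–7], or on spectral decompositions and strong symmetry of the state space [8, 9]. Recent work has shortened or reorganized these lists [10–12], but the circular model does not supply their hypotheses. It does not even guarantee that a candidate intrinsic law predicts non-negative numbers, which these frameworks take for granted (see Appendix G).

Here we show that the coupling is forced by four properties that the extrinsic dynamics already has, by its number of parameters, and by a weak bound on negativity. We also show that this number of parameters is the smallest possible and that the bound is optimal.

## II. Extrinsic perspective: what the circular process supplies

### A. Probability matrices and dynamical matrices

We recall the model of Ref. [1] for a system with configurations $x\in\{1,\dots,n\}$. The weight of a closed path is a product of non-negative factors $F_\ell=\mathbb 1+\epsilon J_\ell+O(\epsilon^2)$. Cutting the cycle at step $\ell$ gives a real matrix $P_\ell$ whose diagonal holds the probabilities, and $P_{\ell+1}=F_\ell P_\ell F_\ell^{-1}$. In continuous time this is the *extrinsic law*

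$$\partial_tP=[J,P].\tag{1}$$

The SRC replaces it by

$$\partial_tP=[J^a,P]-[J^s,P^T],\tag{2}$$

where $J^s$ and $J^a$ are the symmetric and antisymmetric parts of $J$.

We call a real matrix $J$ *admissible* if its off-diagonal entries are non-negative. Its diagonal entries, the *potentials*, can have either sign. Its *support* is the set of $x$ for which row $x$ or column $x$ is non-zero. We write $E_{xy}$ for the matrix units.

### B. General laws of observation

We now make no assumption about the form of the coupling. A *law* consists of:

- a finite-dimensional real vector space $V$ of states;
- preparations $e_x\in V$ and linear readouts $p_x:V\to\mathbb R$, with $p_y(e_x)=\delta_{xy}$;
- an equation of motion $\partial_tv=L_Jv$, where $L_J$ is a linear operator that depends linearly on the real matrix $J$.

Equations (1) and (2) are laws, with $V=\mathbb R^{n\times n}$, $e_x=E_{xx}$ and $p_x(P)=P_{xx}$.

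A *protocol* applies admissible matrices $J_1,\dots,J_\ell$ for times $t_1,\dots,t_\ell\ge0$. Its *predictions* are

$$q(y|x)=p_y\big(e^{t_\ell L_{J_\ell}}\cdots e^{t_1L_{J_1}}e_x\big).$$

We do not require them to be non-negative. Let $m\le0$ be their infimum over all $x$, $y$ and protocols.

Some directions in $V$ may be idle. The *reduced state space* is the span of the reachable states, modulo the vectors that no protocol followed by a readout can detect. Its dimension $K\le\dim V$ is the number of parameters the law needs.

### C. Four constraints from the circular process

**(L1) Normalization.** $L_{\mathbb 1}=0$, and $uL_J=0$ for the total readout $u=\sum_xp_x$.

**(L2) Isolation.** If $z$ is outside the support of $J$, then $L_Je_z=0$ and $p_zL_J=0$. If $J$ and $J'$ have disjoint supports, then $L_J$ and $L_{J'}$ commute.

**(L3) Exchange of roles.** There is a linear involution $\tau$ of $V$ with $\tau e_x=e_x$, $p_x\tau=p_x$ and $\tau L_J\tau=-L_{J^T}$.

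**(L4) Potentials matter.** For each pair $x\ne y$ there are two protocols, supported in $\{x,y\}$ and differing only in their potentials, that give different predictions for a system prepared in $x$ or in $y$.

In (L1), the first equation says that rescaling a factor changes nothing. Condition (L2) is a version of the branch locality used for interferometers in Refs. [13, 14]. Condition (L3) is the "objectivity" constraint of Ref. [1], by which the return half of the cycle retraces the outward half with transposed factors.

Equation (1) satisfies (L1)–(L3) by direct substitution, with $\tau P=P^T$. For $J=E_{xy}+E_{yx}+\beta(E_{xx}-E_{yy})$ it gives

$$q(y|x)=-\frac{\sinh^2\big(t\sqrt{1+\beta^2}\big)}{1+\beta^2}.$$

So it satisfies (L4), but it has $m=-\infty$. This does not contradict Ref. [1], where the initial matrix is tied to all the factors of the cycle, including the future ones. It does mean that Eq. (1) is useless to an experimenter who prepares a configuration and then chooses her protocol freely. We ask which laws she can use instead.

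## III. Intrinsic perspective: quantum dynamics is forced

### A. A dichotomy

**Theorem.** *Let $n\ge3$, and let a law satisfy (L1)–(L4) with $m>-\infty$.*

*(a) It has $K\ge n^2$.*

*(b) If $K=n^2$, then either $m=0$ or $m\le-1+2/n$.*

*(c) If $K=n^2$ and $m=0$, there is a linear bijection $\rho$ from the reduced state space onto the Hermitian $n\times n$ matrices such that $\rho(e_x)=E_{xx}$, $p_x=\rho_{xx}$, $\tau$ is complex conjugation, and*

$$\partial_t\rho=i[h(J),\rho].\tag{3}$$

*The Hermitian matrix $h(J)$ has entries*

$$h_{xy}=a_{xy}J^s_{xy}-i\,b_{xy}J^a_{xy}\quad(x\neq y),\qquad h_{xx}=\nu J_{xx}+\sum_{y\ne x}d_{xy}J^s_{xy}.\tag{4}$$

*The constants are real, with $\nu>0$, $a_{xy}=a_{yx}$, $b_{xy}=b_{yx}$ and $(a_{xy},b_{xy})\ne(0,0)$.*

*Conversely, every such choice of constants gives a law satisfying (L1)–(L4) with $m=0$. For every $n\ge3$ there are also laws satisfying (L1)–(L4) with $K=n^2$ and $m=-1+2/n$.*

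Equation (3) is the von Neumann equation with Hamiltonian $H=-\hbar h(J)$, and $p_x=\rho_{xx}$ is the Born rule.

For a law on probability matrices, $\dim V=n^2$. Part (a) then gives $K=n^2$, so the dimension hypothesis is automatic in the circular model. For a general law it is enough that experiments confined to any three configurations reach at most nine linearly independent states (Appendix C).

### B. The self-referential coupling recovered

Put $P=\operatorname{Re}\rho-\operatorname{Im}\rho$ and $\hat J=\operatorname{Re}h(J)-\operatorname{Im}h(J)$. The real and imaginary parts of Eq. (3) combine into

$$\partial_tP=[\hat J^a,P]-[\hat J^s,P^T].$$

This is Eq. (2) with $\hat J$ in place of $J$. The swap of $P$ for $P^T$, the minus sign and the exemption of the antisymmetric part are now all consequences.

The only remaining freedom is a choice of coordinates on $V$ and the calibration $J\mapsto\hat J$. This calibration is linear, commutes with transposition and does not enlarge supports. Reference [1] corresponds to $a_{xy}=b_{xy}=\nu=1$ and $d_{xy}=0$.

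### C. Why nothing lies in between

We outline the proof, which is given in full in Appendices B–F. Bounded predictions and the exchange of roles make the dynamics a compact group. Because potentials matter, each pair of configurations carries a plane that the potentials rotate. Isolation makes these planes orthogonal to each other and to the $n$ preparations, which gives $n+2\binom n2=n^2$ parameters.

With no parameters to spare, the orbit of a preparation either fills a sphere or has dimension $2(n-1)$. A sphere contains the antipode of each preparation, and one of these has a readout of at most $-1+2/n$. On the small orbit, unless a readout is already that low, the minimum of each readout is attained at a preparation and so equals zero. This leads to $|\rho_{xy}|^2=\rho_{xx}\rho_{yy}$ on the orbit, and then to $\rho=\psi\psi^\dagger$.

### D. Generic unitary dynamics and initial states

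**Corollary.** *Under any law of the form (3)–(4), every unitary evolution is implemented exactly by a protocol of at most $n^2-n+1$ steps.*

*Proof.* Diagonal matrices $J$ are admissible and produce every diagonal unitary in one step. Adding a suitable potential to $E_{xy}$ gives an admissible $J$ for which only the entries $h_{xy}=\overline{h_{yx}}$ are non-zero. This produces a two-level rotation by any angle. Every unitary is a product of at most $n(n-1)/2$ such rotations, with diagonal unitaries before, between and after them [15]. ∎

In particular, every pure state can be prepared. Reference [1] asks whether non-stoquastic Hamiltonians can be obtained from non-negative factors. The corollary shows that, for finite $n$, their evolution operators always can, provided the factors may depend on time.

## IV. Discussion

### A. Summary of technical results

Reference [1] exhibited one coupling that leads to quantum dynamics. We have classified all laws on probability matrices that satisfy (L1)–(L4) and have $m>-1+2/n$. Each is that coupling up to calibration. Since $-1+2/n\le-1/3$, the single requirement $m>-1/3$ suffices for all $n\ge3$.

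### B. Potential physical implications and limitations

Within this class, quantum dynamics has no approximately consistent neighbours. Appendix F alters the rate at which coherences are transported by an arbitrarily small fraction, and $m$ jumps from $0$ to $-1+2/n$. Also, the rate $\nu$ at which a potential difference turns into phase is the same for all pairs, although we assume no symmetry between configurations. In this sense a single Planck constant emerges. Its value is not determined.

The theorem concerns finitely many configurations and linear laws, and it uses the freedom to couple any two configurations. It does not address composite systems or the state after a measurement. Appendix F shows that (L3), (L4) and the hypothesis $K=n^2$ cannot simply be dropped. We do not know how far (L2) can be weakened.

### C. Implications for the intrinsic perspective

The proof does not use self-reference. Any account of the intrinsic perspective that meets our hypotheses must reach Eq. (3). This secures the mathematical conclusion of Ref. [1] independently of its analogies. For the same reason, reaching Eq. (3) cannot count as evidence for one such account of experience over another.

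## Appendix A: Overview

Appendix B constructs the compact group. Appendix C proves part (a) of the theorem and describes pairs of configurations. Appendices D and E prove parts (b) and (c). Appendix F proves the converse statements and gives further examples. Appendix G discusses related work. We use only basic facts about compact Lie groups, and Wigner's theorem as stated in Appendix E.

## Appendix B: From the exchange of roles to a compact group

Let $S$ be the semigroup of protocol maps. Admissible matrices span all real matrices, so a subspace is invariant under $S$ exactly when it is invariant under every $L_J$.

The span $R$ of the reachable states is the smallest invariant subspace containing the $e_x$. The undetectable vectors form the largest invariant subspace $I\subset R$ on which all $p_x$ vanish. By (L3), $\tau$ maps invariant subspaces to invariant subspaces, so it preserves $R$ and $I$. Hence (L1)–(L4) pass to $R/I$ with the same predictions. From now on $V$ denotes $R/I$.

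The vectors $se_x$ with $s\in S$ span $V$, and the functionals $p_ys$ span its dual. Choose bases from these two families. In these bases, every matrix element of a map in $S$ is a prediction, and so lies in $[m,1-(n-1)m]$. Thus $S$ is bounded.

For admissible $J$, the function $\det e^{tL_J}=e^{t\operatorname{tr}L_J}$ is bounded for $t\ge0$, so $\operatorname{tr}L_J\le0$. The matrix $J^T$ is also admissible, and (L3) gives $\operatorname{tr}L_{J^T}=-\operatorname{tr}L_J$. So both traces vanish. The closure $\Gamma$ of $S$ is therefore a compact semigroup of maps with determinant one.

For $g\in\Gamma$, take a convergent subsequence $g^{k_j}$ of its powers. Then $g^{k_{j+1}-k_j-1}\to g^{-1}$, so $g^{-1}\in\Gamma$. Hence $\Gamma$ is a compact connected Lie group, and its Lie algebra $\mathfrak g$ contains every $L_J$. By continuity,

$$m=\min_{g\in\Gamma,\;x,y}p_y(ge_x).$$

We fix a $\Gamma$-invariant inner product on $V$. All elements of $\mathfrak g$ are then antisymmetric.

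## Appendix C: Counting parameters

### 1. Proof of part (a)

Let $D_x=L_{E_{xx}}$ and $A=\operatorname{span}\{e_1,\dots,e_n\}$. By (L2), $D_ze_x=0$ and $p_xD_z=0$ for $z\ne x$. Since $\sum_zD_z=0$, these equations also hold for $z=x$.

Let $V_{xy}$ be the span of $e_x$, $e_y$ and their images under products of generators $L_J$ supported in $\{x,y\}$. A generator with support disjoint from $\{x,y\}$ commutes with these products and annihilates $e_x$ and $e_y$. So it annihilates $V_{xy}$. In particular, on $V_{xy}$ we have $D_z=0$ for $z\notin\{x,y\}$, and hence $D_y=-D_x$. The readouts $p_z$ with $z\notin\{x,y\}$ also vanish there.

Define $C_{xy}=D_xV_{xy}=D_yV_{xy}$. If $C_{xy}$ were zero, potentials would act trivially on $V_{xy}$, contrary to (L4). An antisymmetric operator has even rank, so $\dim C_{xy}\ge2$.

The range of $D_x$ is orthogonal to its kernel. The range contains $C_{xy}$. The kernel contains $A$ and every $C_{x'y'}$ with $x\notin\{x',y'\}$. Given two distinct pairs, some index belongs to the first and not the second. So $A$ and all the $C_{xy}$ are mutually orthogonal, and $K\ge n+2\binom n2=n^2$. ∎

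**Remark.** Suppose that experiments confined to any triple $\{x,y,z\}$ reach a space of dimension at most nine. That space must then equal $\operatorname{span}\{e_x,e_y,e_z\}\oplus C_{xy}\oplus C_{xz}\oplus C_{yz}$, with each $C$ a plane. Two pairs are either disjoint or contained in a common triple. So $A\oplus\bigoplus C_{xy}$ is invariant under all generators, and $K=n^2$.

### 2. Pairs of configurations

From now on assume $K=n^2$. Then

$$V=A\oplus\bigoplus_{x<y}C_{xy},\qquad\dim C_{xy}=2.\tag{C1}$$

On $C_{xy}$ we have $D_x^2=-\nu_{xy}^2$ for some $\nu_{xy}>0$. Hence $A$ is the common kernel of the $D_x$, and $D_xD_y/\nu_{xy}^2$ is the orthogonal projection onto $C_{xy}$. All readouts vanish on every $C_{xy}$. We write states as

$$\omega=\sum_x\omega_xe_x+\sum_{x<y}w_{xy},\qquad\omega_x=p_x(\omega),\quad w_{xy}=w_{yx}\in C_{xy}.$$

Let $\Gamma_{xy}\subset\Gamma$ be the closure of the group generated by the $e^{tL_J}$ with $J$ supported in $\{x,y\}$. Let $\mathfrak g_{xy}$ be its Lie algebra. This group is connected and preserves $V_{xy}$. For $z\notin\{x,y\}$, it fixes $e_z$ and $p_z$ and commutes with $D_z$.

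**Lemma 1.** *The group $\Gamma_{xy}$ acts as $SO(3)$ on $B_{xy}=\mathbb R(e_x-e_y)\oplus C_{xy}$. It fixes every vector of $A$ orthogonal to $e_x-e_y$. These vectors include all $e_z$ with $z\notin\{x,y\}$.*

*Proof.* A vector in $V_{xy}\cap\ker D_x$ is annihilated by every $D_z$, so it lies in $A$. Its readouts outside $\{x,y\}$ vanish. Thus $V_{xy}=\operatorname{span}\{e_x,e_y\}\oplus C_{xy}$, and $B_{xy}=V_{xy}\cap\ker u$ is invariant.

The image of $\mathfrak g_{xy}$ in $\mathfrak{so}(3)$ contains $D_x$, a non-zero generator of rotations about $e_x-e_y$. So this image has dimension one or three. Suppose it has dimension one. Then each $X\in\mathfrak g_{xy}$ annihilates $e_x-e_y$. By antisymmetry and $uX=0$, it maps $V_{xy}$ into $C_{xy}$, where the readouts vanish. Predictions within the pair would never change, contrary to (L4). So the action is all of $SO(3)$.

The space $B_{xy}$ contains no non-zero fixed vector, so the fixed vectors $e_z$ are orthogonal to it. The line $V_{xy}\cap B_{xy}^\perp$ lies in $\operatorname{span}\{e_x,e_y\}$, and it is fixed pointwise because $\Gamma_{xy}$ is connected. Together with the $e_z$, it spans the hyperplane of $A$ orthogonal to $e_x-e_y$. ∎

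Let $s_{xy}$ be the reflection of $A$ in that hyperplane. For $\omega\in A$, Lemma 1 gives

$$s_{xy}\omega\in\Gamma_{xy}\omega,\qquad\text{and}\qquad\mathfrak g_{xy}\omega=C_{xy}\ \text{ whenever }\ \langle\omega,e_x-e_y\rangle\ne0.\tag{C2}$$

## Appendix D: From bounded negativity to positivity

Assume $K=n^2$ and $m>-1+2/n$. We show that $m=0$, which proves part (b).

### 1. Geometry of the preparations

Let $V_0=\ker u$, and let $o$ be the vector orthogonal to $V_0$ with $u(o)=1$. It is fixed by $\Gamma$, so it lies in $A$. Write $o=\sum_xo_xe_x$, with $\sum_xo_x=1$, and put $f_x=e_x-o\in V_0$.

By Lemma 1, $\langle f_z,f_x\rangle=\langle f_z,f_y\rangle$ for distinct $x,y,z$. Hence there are constants $\lambda_x$ and $c$ with

$$\langle f_x,f_y\rangle=\lambda_x\delta_{xy}-c.$$

It follows that $\langle e_x,e_x-e_y\rangle=\lambda_x$ and $|e_x-e_y|^2=\lambda_x+\lambda_y>0$. Therefore

$$s_{xy}e_x=\frac{(\lambda_y-\lambda_x)e_x+2\lambda_xe_y}{\lambda_x+\lambda_y}.\tag{D1}$$

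If $\lambda_y\le0$, the coefficient of $e_x$ is at most $-1$, and (C2) gives $m\le-1$. So all $\lambda_x$ are positive. The relation $\sum_yo_yf_y=0$ gives $o_x\lambda_x=c$. Thus the $o_x$ have a common sign, and they are all positive because they sum to one. In particular $f_x\ne0$.

### 2. The orbits are small

**Lemma 2.** *Each orbit $\Gamma e_z$ has dimension $2(n-1)$.*

*Proof.* The tangent space $\mathcal T=\mathfrak ge_z=\mathfrak gf_z$ lies in

$$V_0\cap f_z^\perp=T\oplus N,\qquad T=\bigoplus_{x\ne z}C_{xz},\qquad N=\sum_{x,y\ne z}B_{xy}.$$

Since $\lambda_z\ne0$, (C2) gives $T\subset\mathcal T$. For $x,y\ne z$, the group $\Gamma_{xy}$ fixes $e_z$ and so preserves $\mathcal T$.

Suppose $\mathcal T\ne T$, and choose a non-zero $v\in\mathcal T\cap N$. If $v$ has a non-zero component in some $C_{xy}$, applying $D_xD_y$ shows that this component lies in $\mathcal T$. Otherwise $v\in A\cap N$, so $\langle v,e_x-e_y\rangle\ne0$ for some $x,y\ne z$, and (C2) gives $C_{xy}\subset\mathcal T$. In both cases $\mathcal T$ contains a non-zero vector of $B_{xy}$. By Lemma 1 it contains all of $B_{xy}$.

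In particular $e_x-e_y\in\mathcal T$. For $k\notin\{x,y,z\}$ we have $\langle e_x-e_y,e_x-e_k\rangle=\lambda_x\ne0$, so the same reasoning gives $B_{xk}\subset\mathcal T$. Passing between overlapping pairs in this way yields $N\subset\mathcal T$.

The orbit $\Gamma f_z$ is then open and closed in its sphere in $V_0$. So $\Gamma$ is transitive on every sphere centred at the origin of $V_0$. Choose $x$ with $o_x\le1/n$. The state $o-f_x$ lies in $\Gamma e_x$, and its readout $p_x$ equals $2o_x-1\le-1+2/n$. This contradicts our assumption. Hence $\mathcal T=T$. ∎

### 3. States without coherences

**Lemma 3.** *All $e_x$ lie in one orbit $O$, and they are the only points of $O\cap A$. The invariant inner product can be chosen so that they are orthonormal.*

*Proof.* Let $\omega\in\Gamma e_z\cap A$, and put $\alpha_x=\langle\omega,e_x\rangle$. These numbers are not all equal, because $\omega-o$ is a non-zero vector in the span of the $e_x-e_y$. By (C2) and Lemma 2, at most $n-1$ pairs have $\alpha_x\ne\alpha_y$.

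A class of $j$ equal values accounts for $j(n-j)\ge n-1$ unequal pairs, with equality only for $j=1$ or $j=n-1$. It follows that all the $\alpha_x$ are equal except one, say $\alpha_k$. So $\omega-o$ is orthogonal to all $e_x-e_y$ with $x,y\ne k$, and

$$\omega=o+\kappa f_k\quad\text{for some real }\kappa.\tag{D2}$$

Apply this to $\omega=s_{xz}e_z$, which has $p_x(\omega)>0$ by (D1). If $k\notin\{x,z\}$, then $s_{xz}$ fixes $\omega$. This gives $\omega=e_z$, which is impossible. So $k\in\{x,z\}$. For any third index $y$ we then have $0=p_y(\omega)=(1-\kappa)o_y$. Thus $\kappa=1$ and $\omega=e_k$, and $p_x(\omega)>0$ forces $k=x$.

We have shown that $s_{xz}e_z=e_x$. So the preparations share one orbit $O$, and (D1) gives $\lambda_x=\lambda_z$. Hence $o_x=1/n$ and $c=\lambda_x/n$. Rescale the inner product separately on the invariant subspaces $V_0$ and $\mathbb Ro$ so that $\lambda_x=1$ and $|o|^2=1/n$. The $e_x$ are then orthonormal, and (C1) remains orthogonal.

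Finally, any point of $O\cap A$ has the form (D2), with $|\kappa|=1$ because $\Gamma$ preserves norms. The value $\kappa=-1$ gives $p_k=-1+2/n$ and is excluded. ∎

With this inner product, $p_x=\langle e_x,\cdot\rangle$.

### 4. Proof of part (b)

The group $\Gamma_{xy}$ keeps $\mu=(\omega_x+\omega_y)/2$ and all readouts outside the pair fixed. It rotates the component of $\omega$ in $B_{xy}$ arbitrarily. So it can give $\omega_x$ any value in $[\mu-r,\mu+r]$, where

$$r^2=\tfrac14(\omega_x-\omega_y)^2+\tfrac12|w_{xy}|^2.\tag{D3}$$

We now argue as in Jacobi's method for diagonalizing a matrix. Fix $z$. Among the minimizers of $p_z$ on the compact set $O$, choose one that maximizes $\sum_x\omega_x^2$. If some $w_{xz}\ne0$, then by (D3) an element of $\Gamma_{xz}$ lowers $p_z$. If $w_{xy}\ne0$ with $x,y\ne z$, then an element of $\Gamma_{xy}$ raises $\sum_x\omega_x^2$ without changing $p_z$. So the chosen minimizer lies in $A$. By Lemma 3 it is a preparation, and hence $m=0$. ∎

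## Appendix E: Complex amplitudes and the von Neumann equation

We keep the assumptions of Appendix D and prove part (c).

### 1. Coherences have maximal size

On $O$ we now have $\mu-r\ge0$, that is, $|w_{xy}|^2\le2\omega_x\omega_y$. Therefore

$$1=|\omega|^2=\sum_x\omega_x^2+\sum_{x<y}|w_{xy}|^2\le\Big(\sum_x\omega_x\Big)^2=1.$$

Every inequality must be an equality:

$$|w_{xy}|^2=2\omega_x\omega_y\qquad(\omega\in O).\tag{E1}$$

Every probability vector occurs as the readout of a point of $O$. Indeed, start from $e_1$ and use $\Gamma_{12},\dots,\Gamma_{1n}$ in turn. At each stage $r=\mu$, so any part of the remaining weight can be transferred.

### 2. Coherences factorize

For $x<y$, choose a real-linear map $\rho_{xy}:V\to\mathbb C$ that depends only on $w_{xy}$ and satisfies

$$|\rho_{xy}|^2=\tfrac12|w_{xy}|^2,\qquad\rho_{xy}D_x=i\nu_{xy}\rho_{xy}.$$

Such a map exists and is unique up to a constant phase. Put $\rho_{yx}=\overline{\rho_{xy}}$ and $\rho_{xx}=p_x$. Then $\rho$ is a linear isometry from $V$ onto the Hermitian matrices with the trace inner product.

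Take distinct $x,y,z$ and $X\in\mathfrak g_{xy}$. The space $C_{xz}\oplus C_{yz}$ is the intersection of the range of $D_z$ with the kernels of all $D_k$, $k\notin\{x,y,z\}$. The operator $X$ commutes with these maps, so it preserves this space and its orthogonal complement.

Differentiate $|w_{xz}|^2=2\omega_x\omega_z$ along the curve $e^{tX}\omega$ in $O$. Using $p_zX=0$, $\langle w_{xz},Xw_{xz}\rangle=0$ and $Xe_x\in C_{xy}$, we obtain

$$\langle w_{xz},Xw_{yz}\rangle=-\omega_z\langle Xe_x,w_{xy}\rangle.$$

By (C2), $Xe_x$ ranges over all of $C_{xy}$. So, on $O$, the vector $\omega_zw_{xy}$ is a fixed real-bilinear function of $w_{xz}$ and $w_{yz}$. In complex coordinates,

$$\rho_{zz}\rho_{xy}=c_1\rho_{xz}\rho_{zy}+c_2\rho_{zx}\rho_{yz}+c_3\rho_{xz}\rho_{yz}+c_4\rho_{zx}\rho_{zy}.$$

Choose $\omega\in O$ with all readouts positive. By (E1), none of its entries $\rho_{xy}$ vanishes. Evaluate the last equation at $e^{sD_x+tD_y}\omega$. As a function of $(s,t)$, the left side is an exponential with frequencies $(\nu_{xy},-\nu_{xy})$. The terms on the right have the four distinct frequency pairs $(\pm\nu_{xz},\pm\nu_{yz})$, and only the first term has signs $(+,-)$.

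Distinct exponentials are linearly independent. Hence $c_2=c_3=c_4=0$ and $\nu_{xy}=\nu_{xz}=\nu_{yz}$. So all pairs share one frequency $\nu$. Equation (E1) gives $|c_1|=1$.

Now take $z=1$, and use the free phase of each $\rho_{xy}$ with $1<x<y$ to set $c_1=1$. Together with (E1), this gives

$$\rho_{11}\rho_{xy}=\rho_{x1}\rho_{1y}\qquad\text{on }O,\text{ for all }x,y.\tag{E2}$$

If $\rho_{11}>0$, then $\rho=\psi\psi^\dagger$ with $\psi_x=\rho_{x1}/\sqrt{\rho_{11}}$, and $\psi$ is a unit vector. If $\rho_{11}=0$, choose $x$ with $\omega_x>0$. Arbitrarily small rotations in $\Gamma_{1x}$ make $\rho_{11}$ positive, so $\rho$ is a rank-one projector by continuity.

All probability vectors $(|\psi_x|^2)_x$ occur, and $\exp(\sum_xt_xD_x)$ multiplies $\psi_x$ by $e^{i\nu t_x}$. Hence $\rho(O)$ is the set of all rank-one projectors.

### 3. The dynamics is unitary

Wigner's theorem [16] states that a bijection of the rank-one projectors that preserves $\operatorname{tr}(\Pi\Pi')$ is conjugation by a unitary or an antiunitary operator. It applies to every element of $\Gamma$. Since $e^{tL_J}$ is the square of $e^{tL_J/2}$, it is conjugation by a unitary.

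Unitary conjugations form a closed Lie group, whose Lie algebra consists of the maps $i[h,\cdot]$ with $h$ Hermitian. This proves Eq. (3), with $h(J)$ determined up to a multiple of $\mathbb 1$.

### 4. Dependence on the dynamical matrix

By (L3), $\tau$ normalizes $\Gamma$ and fixes $A$ pointwise, so it preserves $O$. It anticommutes with each $D_x$, so it commutes with the projection onto each $C_{xy}$ and is antilinear there. Thus $\rho_{xy}\tau=\gamma_{xy}\rho_{yx}$ for some constants $\gamma_{xy}$.

Equations (E1) and (E2) give $|\gamma_{xy}|=1$ and $\gamma_{xy}=\gamma_{x1}\overline{\gamma_{y1}}$. So $\gamma_{xy}=e^{i(\theta_x-\theta_y)}$. Replace $\rho_{xy}$ by $e^{-i(\theta_x-\theta_y)/2}\rho_{xy}$. This is conjugation by a diagonal unitary, and it turns $\tau$ into complex conjugation.

The action of $D_x$ lets us take $h(E_{xx})=\nu E_{xx}$. For $x\ne y$, the generator $L_{E_{xy}}$ annihilates $e_z$ and $C_{zk}$ for all $z,k\notin\{x,y\}$. So $h(E_{xy})$ commutes with these $E_{zz}$, and its diagonal entries outside the pair are equal. After subtracting a multiple of $\mathbb 1$, it is supported in $\{x,y\}$. This fixes it uniquely because $n\ge3$.

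Condition (L3) now reads $h(E_{yx})=\overline{h(E_{xy})}$. Write

$$h(E_{xy})_{xy}=\tfrac12(a_{xy}-ib_{xy}),\qquad h(E_{xy})_{xx}=\tfrac12d_{xy}.$$

Hermiticity makes $a$ and $b$ symmetric, and linearity in $J$ gives Eq. (4). If $a_{xy}=b_{xy}=0$, no protocol supported in $\{x,y\}$ changes a readout, contrary to (L4). ∎

## Appendix F: Examples

### 1. All calibrations occur

Define a law on Hermitian matrices by Eqs. (3) and (4). It is unitary, so it conserves the trace and has $m=0$. We have $h(\mathbb 1)=\nu\mathbb 1$ and $h(J^T)=\overline{h(J)}$, and the support of $h(J)$ lies in that of $J$. This gives (L1)–(L3).

For $J=E_{xy}+\beta E_{xx}$, the transfer probability is

$$q(y|x)=\frac{|h_{xy}|^2}{\Omega^2}\sin^2\Omega t,\qquad\Omega^2=|h_{xy}|^2+\tfrac14(h_{xx}-h_{yy})^2.$$

It is not identically zero, and it tends to zero as $\beta\to\infty$. This gives (L4).

### 2. The threshold is sharp

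Let $\sigma_{xy}=E_{xy}+E_{yx}$ and $\Pi_{xy}=E_{xx}+E_{yy}$. For $0\le\eta\le1$, define a law on Hermitian matrices by

$$L_{E_{xx}}\rho=i[E_{xx},\rho],\qquad L_{E_{xy}}\rho=i\big[\sigma_{xy},\,(1-\eta)\rho+\eta\,\Pi_{xy}\rho\,\Pi_{xy}\big].$$

For $\eta=0$ this law is quantum. For $\eta>0$, the block $\{x,y\}$ still evolves quantum mechanically, but its coherences with other configurations move at $1-\eta$ times the quantum rate.

Conditions (L1), (L3), (L4) and the first part of (L2) hold as before. The map $\rho\mapsto[\sigma_{xy},\Pi_{xy}\rho\,\Pi_{xy}]$ has zero product, in either order, with any generator of disjoint support. So the commutation in (L2) holds as well.

The generators are antisymmetric for the trace inner product. Reachable states therefore have $\operatorname{tr}\rho=\operatorname{tr}\rho^2=1$. The Cauchy–Schwarz inequality for $\rho-\mathbb 1/n$ and $E_{xx}-\mathbb 1/n$ gives $|\rho_{xx}-1/n|\le1-1/n$. Hence $m\ge-1+2/n$, and $K=n^2$ by part (a).

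Now let $\eta>0$. Start from $E_{11}$, apply $E_{12}$ for time $\pi/4$, and then apply $E_{23}$ for time $\pi/2$. The result has

$$\rho_{11}=\tfrac12,\qquad\rho_{22}=0,\qquad|\rho_{12}|=\tfrac12\sin(\eta\pi/2)>0.$$

Its $\{1,2\}$ block has a negative eigenvalue. A potential followed by a rotation within that pair turns this eigenvalue into a readout. So $m<0$, and part (b) gives $m=-1+2/n$ for every $\eta\in(0,1]$. This completes the proof of the theorem.

### 3. Dropping a hypothesis

*Without (L4).* Take $L_J=[J^a,\cdot]$ on real symmetric matrices, with $\tau$ the identity. This is real quantum theory. It has $m=0$ and $K\le n(n+1)/2$.

*Without (L3).* Add the Lindblad term [17]

$$\gamma\sum_{x\ne y}J_{xy}\Big(E_{xy}\rho E_{yx}-\tfrac12\{E_{yy},\rho\}\Big)$$

to Eq. (3). Conditions (L1) and (L2) still hold, (L4) holds for small $\gamma>0$ by continuity, and $m=0$. Two-level oscillations are now damped, so the law is not unitary.

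*Without $K=n^2$.* Take pairs $(\rho,\xi)$, where $\rho$ obeys Eq. (3) and $\xi\in\mathbb R^n$ is frozen. Let $e_x=(E_{xx},\delta_x)$ and $p_x=(\rho_{xx}+\xi_x)/2$. Then (L1)–(L4) hold and $m=0$. But $q(x|x)\ge1/2$ for every protocol, which the corollary rules out for laws of the form (3)–(4).

## Appendix G: Comparison with other routes to quantum theory

### 1. Reconstructions that use composite systems

The idea of selecting quantum theory by a minimal parameter count is Hardy's [4]. He obtains $K=n^r$ from axioms on subspaces and composite systems, and then selects $r=2$ by continuity and simplicity. Part (a) obtains $K\ge n^2$ from the dynamics of a single system. Invariant inner products and Wigner's theorem are standard tools in this literature [4–6].

The closest result in spirit is that of de la Torre, Masanes, Short and Müller [18]. They show that a locally tomographic theory of identical qubits with one continuous reversible interaction is quantum. Our theorem concerns alternatives within one system, where theirs concerns subsystems, and it derives the two-level structure that they assume.

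### 2. Single-system reconstructions

Barnum, Müller and Ududec [8] assume spectrality, strong symmetry, the absence of higher-order interference, and the observability of energy. Barnum and Hilgert [9] show that the first two already give a simplex or the state space of a simple Euclidean Jordan algebra. We assume neither of those two, nor transitivity on pure states. Like the observability of energy, (L4) excludes real quantum theory. Commutation of operations on separate paths was used by Garner, Müller and Dahlsten [14] to restrict the dimension of a two-level Bloch ball.

Our hypotheses are not logically weaker than those of these reconstructions, since we take the parameter count from the circular model. The conclusions also differ, as Refs. [7, 11, 12] describe composite systems and we do not. The reconstructions cited here all assume exactly non-negative probabilities. We know of no earlier one that deduces non-negativity from a finite tolerance, or that finds the optimal tolerance.

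### 3. Maximal subgroups

Dynkin's classification [19] implies that, for $n\ge3$, the unitary conjugations form a maximal connected subgroup of $SO(n^2-1)$. This explains a jump to the whole sphere when further norm-preserving generators are added to the full quantum dynamics. Part (b) does not presuppose that the law contains the unitary conjugations, and its proof does not use that classification.

## References

1. J. Realpe-Gómez, *Embodied observations from an intrinsic perspective can entail quantum dynamics*, arXiv:2005.03653.
2. J. C. Zambrini, *Euclidean quantum mechanics*, Phys. Rev. A **35**, 3631 (1987).
3. J. Realpe, *How can scientists establish an observer-independent science? Embodied cognition, consciousness and quantum mechanics*, arXiv:2112.15428.
4. L. Hardy, *Quantum theory from five reasonable axioms*, arXiv:quant-ph/0101012.
5. B. Dakić and Č. Brukner, *Quantum theory and beyond: Is entanglement special?*, arXiv:0911.0695.
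6. Ll. Masanes and M. P. Müller, *A derivation of quantum theory from physical requirements*, New J. Phys. **13**, 063001 (2011).
7. G. Chiribella, G. M. D'Ariano and P. Perinotti, *Informational derivation of quantum theory*, Phys. Rev. A **84**, 012311 (2011).
8. H. Barnum, M. P. Müller and C. Ududec, *Higher-order interference and single-system postulates characterizing quantum theory*, New J. Phys. **16**, 123029 (2014).
9. H. Barnum and J. Hilgert, *Strongly symmetric spectral convex bodies are Jordan algebra state spaces*, arXiv:1904.03753.
10. K. Nakahira, *Two operational principles single out quantum theory*, arXiv:2605.23217.
11. K. Ono and S. Umekawa, *Bayesian retrodiction singles out quantum theory*, arXiv:2612.22818.
12. X. Zhou, *Reconstructing finite-dimensional quantum statistics from natural probabilistic postulates*, arXiv:2612.32878.
13. O. C. O. Dahlsten, A. J. P. Garner and V. Vedral, *How uncertainty enables non-classical dynamics*, arXiv:1206.5702.
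14. A. J. P. Garner, M. P. Müller and O. C. O. Dahlsten, *The complex and quaternionic quantum bit from relativity of simultaneity on an interferometer*, arXiv:1412.7112.
15. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, *Experimental realization of any discrete unitary operator*, Phys. Rev. Lett. **73**, 58 (1994).
16. V. Bargmann, *Note on Wigner's theorem on symmetry operations*, J. Math. Phys. **5**, 862 (1964).
17. G. Lindblad, *On the generators of quantum dynamical semigroups*, Commun. Math. Phys. **48**, 119 (1976).
18. G. de la Torre, Ll. Masanes, A. J. Short and M. P. Müller, *Deriving quantum theory from its local structure and reversibility*, Phys. Rev. Lett. **109**, 090403 (2012).
19. E. B. Dynkin, *Maximal subgroups of the classical groups*, Trudy Moskov. Mat. Obshch. **1**, 39 (1952).
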